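\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hL}{\widehat{\Lambda}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Vertex Operators and Solvable Lattice Models in All Affine Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

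\begin{abstract}
Brubaker, Buciumas, Bump and Gustafsson proved that the row transfer matrices of metaplectic ice are half-vertex operators on the quantum Fock space of $U_q(\widehat{\mathfrak{sl}}_n)$. We extend their theorem to the Fock spaces of Kashiwara, Miwa, Petersen and Yung. For the $n$-dimensional vector representation of every other classical affine type, twisted or untwisted, we give explicit solvable models with $n+2$ horizontal spins whose row transfer matrices are half-vertex operators. For any good module of any quantum affine algebra we prove the same with finitely many spins of each particle number.

We also show that these results are sharp for our choice of vertical spins. The number $n+2$ is minimal, and it characterizes the Hamiltonian. For a good module with a perfect crystal which is not a vector representation, no nontrivial half-vertex operator has a model with finitely many horizontal spins.
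\end{abstract}

\maketitle

\section{Introduction}

An operator on a fermionic Fock space can sometimes be described in two quite different ways. It may be a \emph{half-vertex operator}, the exponential of a linear combination of commuting Heisenberg generators. It may also be the \emph{row transfer matrix} of a solvable lattice model, so that its entries are sums of products of local Boltzmann weights. Brubaker, Buciumas, Bump and Gustafsson~\cite{BBBG} matched the two descriptions for metaplectic ice, using the Fock space of $U_q(\widehat{\mathfrak{sl}}_n)$ defined in~\cite{KMS}. They proposed other Cartan types as a direction for further work. In this paper we let the quantum group have any affine type.

The Fock spaces that we need were built by Kashiwara, Miwa, Petersen and Yung~\cite{KMPY}, and in general by Kashiwara~\cite{Kas}. One starts from a good module $V$ of a quantum affine algebra $U'_q(\g)$, for example a fundamental module. Its $R$-matrix defines a quantum wedge algebra $\Lambda$ generated by $V[z,z^{-1}]$. If the crystal of $V$ is perfect, then the semi-infinite wedges form a Fock space $\F$. Both spaces have bases of normal-ordered wedges. Both carry current operators
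\[
J_k(u_1\wedge u_2\wedge\cdots)=z^ku_1\wedge u_2\wedge\cdots+u_1\wedge z^ku_2\wedge\cdots+\cdots,
\]
which commute with $U'_q(\g)$. Put
\[
H_\pm(x,y)=\sum_{k=1}^\infty\frac{x^k-y^k}{k}\,J_{\pm k}.
\]
Theorem~A of~\cite{BBBG} concerns $\g=\widehat{\mathfrak{sl}}_n$ and its $n$-dimensional module. It says that, for $v=q^2$, the operators $e^{H_\pm(x,vx)}$ are the row transfer matrices of Delta and Gamma ice. These are solvable models with $n+1$ spins on each horizontal edge.

Our main theorem extends this to all seven families of classical affine algebras. Their vector representations, and the constant $v$ for each, are listed in Table~\ref{tab:types}.

\begin{maintheorem}\label{thm:A}
Let $V$ be a vector representation, of dimension $n$. There are solvable lattice models, Delta and Gamma ice of type $\g$, with $n+1$ horizontal spins in type $A^{(1)}_{n-1}$ and $n+2$ in every other type, such that
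\[
e^{H_+(x,vx)}=T_\Delta(x),\qquad e^{H_-(x,vx)}=T_\Gamma(x)
\]
on $\Lambda$ and on $\F$. Here $T_\Delta$ and $T_\Gamma$ are the row transfer matrices, and the boundary conditions are the normal-ordered wedges.
\end{maintheorem}

In particular, these transfer matrices commute with $U'_q(\g)$. The Boltzmann weights are given in Section~\ref{sec:main}. Two things happen that do not happen in type $A^{(1)}$. Some columns may hold arbitrarily many particles, and two particles of opposite weights can travel together as a pair. The pair is the one extra spin. In types $C^{(1)}_r$ and $D^{(2)}_{r+1}$ we use small variants of the Fock space of~\cite{KMPY}, described in Section~\ref{sec:fock}.

If we allow infinitely many spins, then no restriction on $\g$, $V$ or $y$ is needed.

\begin{maintheorem}\label{thm:B}
Let $V$ be any good module of any quantum affine algebra. Then $\Lambda$ is an ordered tensor product of subalgebras $C^k$, $k\in\Z$. For all $x$ and $y$, the operators $e^{H_\pm(x,y)}$ are the row transfer matrices of solvable lattice models whose vertical spins in column $k$ are a basis of $C^k$. Every edge has finitely many spins of each particle number.
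\end{maintheorem}

For a vector representation the resulting basis of $\Lambda$ is that of normal-ordered wedges. For other modules it is in general a different basis. Our last result shows that Theorem~\ref{thm:A} covers every Fock space for which a finite model with these columns exists, and that its models are the smallest possible.

\begin{maintheorem}\label{thm:C}
Let $T=\exp(\sum_{k\geq1}a_kJ_k)$, where the $a_k$ are not all zero. Consider any lattice model, solvable or not, with the vertical spins of Theorem~\ref{thm:B} and with row transfer matrix $T$ on $\Lambda$.
\begin{enumerate}
\item[(i)] If $V$ is a vector representation, then each horizontal edge has at least as many spins as in Theorem~\ref{thm:A}. Equality on one edge forces $T=e^{H_+(x,vx)}$ for some $x$.
\item[(ii)] If $V$ has a perfect crystal and is not a vector representation, then each horizontal edge has infinitely many spins.
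\end{enumerate}
\end{maintheorem}

The earlier results of this kind that we know concern type $A^{(1)}$. The case $n=1$ of the theorem in~\cite{BBBG} is due to Brubaker and Schultz~\cite{BS}, and Bump, Hardt and Scrimshaw~\cite{BHS} added column parameters to it. Hardt~\cite{Hardt} determined which six-vertex models with charge come from Hamiltonians. The theorem was extended to all Drinfeld twists, including Iwahori ice, in~\cite{BBBG2}. Lattice models for LLT and super LLT polynomials, which are matrix entries of products of the $e^{H_+(x,y)}$, appear in~\cite{ABW,CGKM,CFYZZ,GK}. We therefore claim nothing new in Theorems~\ref{thm:A} and~\ref{thm:B} for the Fock space of~\cite{KMS}.

The proof in~\cite{BBBG} commutes a given transfer matrix past creation operators of the form $(1-xz)u$ and checks the resulting cases. We keep the idea of multiplying by $1-xz$, but use it to realize the horizontal spins as wedges themselves. Boltzmann weights then become structure constants of $\Lambda$, and the Yang--Baxter equation follows from associativity, as it does for Zamolodchikov algebras. The subalgebras $C^k$ are analogs of the slope subalgebras of Negu\c{t}~\cite{Neg1,Neg2}, and our proof that they factor $\Lambda$ adapts his. The lower bounds start from the rank of a Hankel matrix, a standard device in the theory of automata.

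Throughout, $q$ is an indeterminate. The number $n+2$ suggests that for $\g=\widehat{\mathfrak{so}}_n$ our $R$-matrix comes from $U_q(\widehat{\mathfrak{osp}}(n|2))$, as that of metaplectic ice comes from $U_q(\widehat{\mathfrak{gl}}(n|1))$. We neither prove nor use this. We also leave open which other good modules with non-perfect crystals have finite models on $\Lambda$.

\section{The Fermionic Fock Space}\label{sec:fock}

This section recalls what we need from~\cite{KMPY,Kas}, with the coproduct of~\cite{KMPY}, and then cuts the wedge algebra into columns.

\subsection{The quantum group}
Let $\g$ be an affine Lie algebra, with invariant form normalized so that $(\delta,\mu)$ is the level of $\mu$. We work over $K=\bigcup_m\C((q^{1/m}))$, and limits are $q$-adic. Let $q_s$ be the root of $q$ over which $U'_q(\g)$ is defined, and let $\cO=\C[[q_s]]$.

Let $V$ be a nontrivial \emph{good} module, that is, a finite-dimensional module with a global basis and a simple crystal~\cite[\S8]{Kas}. It is irreducible. Let $n$ be its dimension and $\lambda$ its dominant extremal weight. Let $W=V[z,z^{-1}]$ be its affinization. We call the global basis vectors of $W$ \emph{letters}, and write $\wt$ for classical weights. We give $W$ the principal grading, in which each $e_i$ has degree $1$. Let $W_k$ be the part of degree $k$, and let $h$ be the degree of $z$.

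The \emph{energy function} $H(u,u')\in\Z$ on pairs of letters satisfies
\[
H(u,zu')=H(z^{-1}u,u')=H(u,u')+1,
\]
and $H(u,u)=0$ if $u$ is extremal. Let $R$ be the normalized $R$-matrix, which acts on $W\otimes W$ with coefficients extended to $K(z_1,z_2)$. By \cite[\S3.2]{KMPY} and \cite[\S\S9--11]{Kas}:
\begin{enumerate}
\item[(R1)] $R$ commutes with $U_q(\g)$ and satisfies $R^2=1$, $Rz_1=z_2R$ and the braid relation. Its denominator is $\psi(z_1/z_2)$ with $\psi(t)\in1+q_st\,\cO[t]$. The operator $\psi R$ has entries in $\cO$, and modulo $q_s$ it sends $u\otimes u'$ to $z^{H(u,u')}u\otimes z^{-H(u,u')}u'$.
\end{enumerate}
Identify a letter $u$ with its image in $V$ times $\zeta^{\deg u}$, so that $z=\zeta^h$. Then $(RF)(\zeta_1,\zeta_2)=R(\zeta_1/\zeta_2)F(\zeta_2,\zeta_1)$ for a rational matrix $R(t)$.
\begin{enumerate}
\item[(R2)] $R(t)$ is regular at $0$ and $\infty$. We have $R(1)=1$, $R(\infty)=R(0)^{-1}$ and
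\[
R(0)(u\otimes u')=\chi(u,u')\,u'\otimes u,\qquad\chi(u,u')=q^{(\lambda,\lambda)-(\wt u,\wt u')}.
\]
\end{enumerate}
Indeed $V\otimes V$ is irreducible, and in the principal grading the universal $R$-matrix is a power series whose constant term is its Cartan factor.

\subsection{The quantum wedge}
The algebra $\Lambda=\bigoplus_N\Lambda_N$ is the quotient of the tensor algebra of $W$ by the ideal generated by $\ker(R-1)\subset W\otimes W$. We usually omit the sign $\wedge$, and call $N$ the \emph{length}. A \emph{word} is a product $u_1\cdots u_N$ of letters. It is \emph{normal} (normal-ordered) if all $H(u_i,u_{i+1})>0$. The following is proved in \cite[\S3.3]{KMPY} and \cite[\S12]{Kas}. This part of the theory does not use the level of the crystal.
\begin{enumerate}
\item[(W)] The normal words are a basis of $\Lambda$. A word $u_1u_2$ that is not normal is a linear combination of normal words $u'_1u'_2$ of the same degree with $\deg u_2\leq\deg u_1'<\deg u_1$.
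\end{enumerate}
Thus straightening a word never increases the degree of its prefix of a given length.

For each sequence of $N$ orbits of $z$ on the letters, fix representatives $\beta_1,\dots,\beta_N$ with $H(\beta_i,\beta_{i+1})=0$. Every word is uniquely $z^{m_1}\beta_1\cdots z^{m_N}\beta_N$. We call the $m_i$ its \emph{exponents}. The word is normal exactly when they increase strictly. Let $\cA_N=\sum_{\sigma\in S_N}\sgn(\sigma)R_\sigma$.

\begin{lemma}\label{lem:anti}
The map $\cA_N$ embeds $\Lambda_N$ in $V^{\otimes N}\otimes K(\zeta_1,\dots,\zeta_N)$. Every word is an $\cO$-linear combination of normal words. Modulo $q_s$ it is zero if two exponents coincide, and otherwise it is, up to sign, the word obtained by sorting the exponents.
\end{lemma}

\begin{proof}
Since $\cA_N$ has each $1-R_i$ as a right factor, it is defined on $\Lambda_N$. By (R1), $R_i$ acts modulo $q_s$ by exchanging $m_i$ and $m_{i+1}$. Hence the images of the normal words are linearly independent modulo $q_s$, and all the assertions follow.
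\end{proof}

We identify $\Lambda_N$ with its image. The product becomes
\begin{equation}\label{eq:shuffle}
F'F''=\sum_{\sigma\text{ a shuffle}}\sgn(\sigma)\,R_\sigma(F'\otimes F'').
\end{equation}
For a Laurent polynomial $f(z)$, let $\Gamma_f$ be multiplication by $f(z_1)\cdots f(z_N)$ on $\Lambda_N$. This is the algebra endomorphism that extends $u\mapsto fu$. Let $\hL_N$ consist of the infinite sums of homogeneous elements of $\Lambda_N$ with degrees tending to $+\infty$. Then $\Gamma_f$ is defined on $\hL=\bigoplus\hL_N$ for power series $f$ as well, and
\[
\Gamma_f=\exp\Big(\sum a_kJ_k\Big)\quad\text{if}\quad f=\exp\Big(\sum a_kz^k\Big).
\]
In particular $e^{H_+(x,y)}=\Gamma_f$ with $f=(1-yz)/(1-xz)$. For series in $z^{-1}$ we complete in the other direction.

\subsection{Columns}
Let $F\in\Lambda_N$ be homogeneous. Multiply $j$ of the variables $\zeta_i$ by $t$, and let $\nu_j(F)$ be the order of vanishing at $t=0$. By antisymmetry and (R2), it does not depend on which variables are chosen. Note that $\nu_0=0$ and $\nu_N=\deg F$. For $a<c$ in $\Z\cup\{\pm\infty\}$, let $\Lambda^{[a,c)}$ be spanned by the homogeneous $F$, of any length $N$, with
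\[
\nu_j(F)\geq aj,\qquad\deg F-\nu_{N-j}(F)<cj\qquad(1\leq j\leq N).
\]
We write $\Lambda^{<c}$ and $\Lambda^{\geq a}$ when an endpoint is infinite, and $W^{[a,c)}$ for the part of length one.

There is another way to read these conditions. The denominator of $F$ divides $\prod_{i<i'}\psi(z_i/z_{i'})$. Expand $F$ in the $z_i/z_{i'}$ as an infinite combination of tensors of letters. Then $\nu_j(F)$ is the least degree of a prefix of length $j$ among the tensors that occur. So the conditions say that in all these tensors every prefix has mean degree $\geq a$, and every suffix has mean degree $<c$.

\begin{proposition}\label{prop:factor}
\begin{enumerate}
\item[(a)] $\Lambda^{[a,c)}$ is a subalgebra. If $a$ and $c$ are finite, it is finite-dimensional in each length.
\item[(b)] If $g$ is a polynomial of degree $\leq e$, then $\Gamma_g\Lambda^{[a,c)}\subset\Lambda^{[a,c+eh)}$. Also $\Gamma_z\Lambda^{[a,c)}=\Lambda^{[a+h,c+h)}$.
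\item[(c)] If $a<b<c$, then multiplication $\Lambda^{[a,b)}\otimes\Lambda^{[b,c)}\to\Lambda^{[a,c)}$ is bijective.
\end{enumerate}
\end{proposition}

\begin{proof}
Scale the first $i$ variables in a term of \eqref{eq:shuffle}. If $i'$ of them belong to $F'$ and $i''$ to $F''$, then by (R2) the term has order at least
\begin{equation}\label{eq:order}
\nu_{i'}(F')+\nu_{i''}(F'').
\end{equation}
Hence $\Lambda^{[a,c)}$ is a subalgebra. For finite $a,c$ and fixed $N$, the numerators of its elements have bounded total degree, and their order in each variable is bounded below. This proves (a). Part (b) is clear from the expansion.

For (c), shift the grading so that $b=0$. Let $F'\in\Lambda_j^{<0}$ have degree $\mu$, and let $F''\in\Lambda^{\geq0}$. Then $\nu_{i'}(F')>\mu$ for $i'<j$, so \eqref{eq:order} gives
\begin{equation}\label{eq:lead}
\nu_i(F'F'')\geq\mu\ \text{ for all $i$},\qquad\nu_i(F'F'')>\mu\ \text{ for $i<j$}.
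\end{equation}
When the first $j$ variables are scaled, only the identity shuffle contributes to the coefficient of $t^\mu$, which is therefore $F'\otimes F''$. So the component of a tensor with lexicographically least $(\mu,j)$ can be read off from its product. This proves injectivity.

Now let $F\in\Lambda_N^{[a,c)}$ be homogeneous and nonzero. Let $\mu=\min_i\nu_i(F)$, and let $j$ be the first index at which the minimum is attained. Let $G$ be the coefficient of $t^\mu$ when the first $j$ variables are scaled. We have
\[
\cA_N=(\cA_j\otimes\cA_{N-j})\sum_{\sigma\text{ a shuffle}}\sgn(\sigma)R_{\sigma^{-1}}.
\]
The sum involves only the denominators $\psi(z_i/z_{i'})$ with $i\leq j<i'$. When it is applied to an element of $W^{\otimes N}$, every coefficient in $t$ of the result thus lies in $W^{\otimes N}$. As $\cA_j\otimes\cA_{N-j}$ commutes with the scaling, $G\in\Lambda_j\otimes\Lambda_{N-j}$.

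The expansion of $G$ consists of those tensors in $F$ whose prefix of length $j$ has degree $\mu$. In them, shorter prefixes have degree $>\mu$ and longer ones have degree $\geq\mu$. Hence $G\in\Lambda^{[a,0)}\otimes\Lambda^{[0,c)}$. Subtract the product of $G$ from $F$. By \eqref{eq:lead}, the difference is zero or has a lexicographically greater pair $(\mu,j)$. Since $\mu\leq0$ and $j\leq N$, this process ends.
\end{proof}

Put $C^k=\Lambda^{[k,k+1)}$. Then $\Lambda=\cdots\otimes C^{-1}\otimes C^0\otimes C^1\otimes\cdots$, where almost all factors of a tensor are $1$. Let
\[
\pi_k:\Lambda=\Lambda^{<k}\otimes\Lambda^{\geq k}\longrightarrow\Lambda^{\geq k}
\]
be the projection that kills the terms whose first factor has positive length. It extends to $\hL$. Its kernel is a right ideal, so $\pi_k(XY)=\pi_k(\pi_k(X)Y)$.

\subsection{Vector representations}
By a \emph{vector representation} we mean one of the modules in Table~\ref{tab:types}, up to an isomorphism of Dynkin diagrams. This includes the coincidences in low rank. For instance $\widehat{\mathfrak{so}}_3$ is $A_1^{(1)}$ with its three-dimensional module.

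\begin{table}[ht]
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
\g&A^{(1)}_{n-1}&\widehat{\mathfrak{so}}_n\ (B^{(1)},D^{(1)})&\widehat{\mathfrak{so}}_3&C^{(1)}_r&A^{(2)}_{n-1}&D^{(2)}_{r+1}\\\hline
\dim V&n\geq2&n\geq5&3&2r\geq4&n\geq3&2r+2\geq6\\
v&q^2&q^2&q^4&q&q^2&q^4\\
\kappa&&q^{n-2}&q^2&q^{r+1}&-q^n&q^{4r}\\\hline
\end{array}
\]
\caption{The vector representations. Outside type $A^{(1)}$ we have $v=q^{2(\lambda,\lambda)}$.}\label{tab:types}
\end{table}

In type $D^{(2)}_{r+1}$ the affinization is the sum of two submodules, spanned by letters and exchanged by $z$. The $R$-matrix preserves the tensor square of each, and the energy is even there. In this case we let $W$ be one summand and $\Lambda$ the subalgebra it generates, and we write $z$ and $H$ for $z^2$ and $H/2$. Everything above remains true.

We use two facts from the known energy functions and $R$-matrices. See \cite{Jimbo}, \cite[\S\S5, 7]{KMPY}, \cite[Appendix C]{AK} and \cite{Oh}.
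\begin{enumerate}
\item[(V1)] A word $uu'$ is normal if and only if $\deg u<\deg u'$, or $\deg u=\deg u'$ and $\wt u+\wt u'=0$. Each degree contains one letter of nonzero weight, one letter of weight zero, or two letters of opposite nonzero weights.
\item[(V2)] In type $A^{(1)}$ we have $\psi(t)=1-vt$. Otherwise $\psi(t)=(1-vt)(1-\kappa t)$, the residue of $R$ at $z_2=\kappa z_1$ has rank one, and its residue at $z_2=vz_1$ has rank greater than one.
\end{enumerate}
The letters of degree $k$ lie in $C^k$. By (V1) and Proposition~\ref{prop:factor}(c), the normal words in these letters must be a basis of $C^k$. So in the three cases of (V1),
\[
C^k=K[u]/(u^2),\qquad K[u],\qquad K\langle u,u'\rangle/(u^2,u'^2).
\]

\begin{lemma}\label{lem:commute}
Let $u,u'$ be letters of a vector representation with $k=\deg u<\deg u'$. Then $u'u\equiv-\chi(u',u)\,uu'$ modulo $\Lambda^{\geq k+1}$, with equality if $\deg u'=k+1$.
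\end{lemma}

\begin{proof}
By (W), $u'u$ is a combination of normal words in letters of degree $\geq k$. Those that begin in degree $k$ are read off from the coefficient of $\zeta_1^k$ in $u'\otimes u-R(u'\otimes u)$, which is given by (R2). The others lie in $\Lambda^{\geq k+1}$, and there are none if the total degree is $2k+1$.
\end{proof}

\subsection{The fermionic Fock space}
For a crystal element $b$, put $\varepsilon(b)=(\varepsilon_i(b))_i$, and call $\sum a_i^\vee\varepsilon_i(b)$ its level. If the crystal is \emph{perfect of level $\ell$}, then every element has level $\geq\ell$, and $\varepsilon$ is injective on those of level $\ell$.

A perfect crystal has a \emph{ground state} $(u^\circ_m)_{m\in\Z}$. This is a sequence of letters with $H(u_m^\circ,u_{m+1}^\circ)=1$, which is periodic up to a power of $z$, and whose classical weights sum to zero over a period. Put $|m\rangle=u_m^\circ u^\circ_{m+1}\cdots$. By \cite[\S4]{KMPY} and \cite[\S12]{Kas} there is a $\Lambda$-module $\F=\bigoplus\F_m$ with the following properties.
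\begin{enumerate}
\item[(F1)] The normal words $u_mu_{m+1}\cdots$ with $u_i=u_i^\circ$ for large $i$ are a basis of $\F_m$. The affine weight spaces are finite-dimensional. If $uu_m^\circ$ is not normal, then $u|m\rangle=0$.
\item[(F2)] The $J_k$ act on $\F_m$ with entries in $\cO$. They satisfy $J_k(u\eta)=(z^ku)\eta+uJ_k\eta$, and $J_k|m\rangle=0$ for $k>0$.
\end{enumerate}

Two of our cases are not literally covered. The crystal of type $C_r^{(1)}$ is not perfect, and in type $D^{(2)}_{r+1}$ we have passed to a summand. In both cases there is one letter in each degree. In the first, let $u_m^\circ$ have degree $m$. In the second, let every $u_m^\circ$ be one fixed letter of weight zero, say of degree $0$. Put $k_m=1+\deg u^\circ_m$. Define $\F$ as the direct limit of the modules $\Lambda/\Lambda W^{\geq k_m}\cong\Lambda^{<k_m}$ under right multiplication by $u^\circ_{m+1}$. Then (F1) follows from (V1).

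For (F2), we claim that a word $uu_m^\circ\cdots u^\circ_{m+j}$ or $u^\circ_{m-j}\cdots u_m^\circ u$ that is not normal tends to $0$ as $j\to\infty$. In type $C_r^{(1)}$ it vanishes once it has more letters than there are degrees in its range. In type $D^{(2)}_{r+1}$, two exponents coincide after boundedly many steps. The word is then $q_s$ times an $\cO$-linear combination of normal words. Each of these ends (respectively begins) with a letter whose degree has the sign of $\deg u$ and no greater absolute value, so the argument can be repeated. By the claim, $\lim_jJ_k(wu_m^\circ\cdots u^\circ_{j-1})|j\rangle$ exists and depends only on the vector $w|m\rangle$. This defines $J_k$ and gives (F2).

For a basis vector $\xi$ of $\F$ and large $m$, write $\xi=\xi_{(m)}|m\rangle$, where $\xi_{(m)}$ is a finite word. We use Dirac notation for matrix entries.

\begin{proposition}\label{prop:truncate}
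Let $f$ be a power series in $z$ or in $z^{-1}$ with constant term $1$. For basis vectors $\xi,\eta$ of the same $\F_j$,
\[
\langle\eta|\Gamma_f|\xi\rangle=\lim_{m\to\infty}\langle\eta_{(m)}|\Gamma_f|\xi_{(m)}\rangle.
\]
For a series in $z$ the sequence is eventually constant.
\end{proposition}

\begin{proof}
By (F2), $\Gamma_f\xi=\Gamma_f(\xi_{(m)})\,\Gamma_f|m\rangle$. By (F1), the $m$-th term of the sequence is the coefficient of $\eta$ in $\Gamma_f(\xi_{(m)})|m\rangle$. For a series in $z$ we have $\Gamma_f|m\rangle=|m\rangle$, and we are done.

For a series in $z^{-1}$, we may assume that the affine weights of $\xi$ and $\eta$ differ by $D\delta$. Call a vector of $\F_i$ \emph{excited} if its weight is that of $|i\rangle$ minus $D'\delta$, with $0<D'\leq D$. Up to periodicity there are finitely many excited basis vectors $\theta$. For none of them is $u^\circ_{i-1}\theta$ normal, since prefixing further ground letters would then give infinitely many. Hence prefixing a bounded number of ground letters makes two exponents coincide. By Lemma~\ref{lem:anti}, a long run of ground letters therefore acts on excited vectors by a matrix divisible by a high power of $q_s$.

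Consider a contribution of $\Gamma_f(\xi_{(m)})(\Gamma_f|m\rangle-|m\rangle)$ to the coefficient of $\eta$. In it at most $D$ letters of $\xi_{(m)}$ have been changed. So it contains a run of at least $m/(D+1)-O(1)$ ground letters acting on an excited vector. All other factors are $q$-adically bounded, uniformly in $m$. These contributions thus tend to $0$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

A row of our lattice has one vertex in each column $k\in\Z$, with $k$ increasing from left to right. The vertical edges in column $k$ carry \emph{spins} from a homogeneous basis of $C^k$. The horizontal edge to the left of column $k$, which we call edge $k$, carries spins from a basis of a vector space $S^k$. This space is graded by \emph{particle number}, and the only spin with no particles is $\varnothing$. The particle number of a vertical spin is its length. The Boltzmann weights are the entries of a map
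\[
L^k:S^k\otimes C^k\longrightarrow C^k\otimes S^{k+1},\qquad\text{left}\otimes\text{top}\longmapsto\text{bottom}\otimes\text{right}.
\]
It conserves particles, and the empty vertex has weight $1$.

Fix basis vectors $\xi,\eta$ of $\bigotimes C^k=\Lambda$ as the top and bottom boundary. A \emph{state} assigns spins to the horizontal edges, almost all equal to $\varnothing$, and its weight is the product of the vertex weights. The sum over all states is $\langle\eta|T|\xi\rangle$, and this defines the row transfer matrix $T$. The sum is finite if each $S^k$ is finite-dimensional in each particle number. On $\F$ we put
\[
\langle\eta|T|\xi\rangle=\lim_m\langle\eta_{(m)}|T|\xi_{(m)}\rangle.
\]
By Proposition~\ref{prop:truncate}, it will be enough to prove our identities on $\Lambda$.

For two rows with parameters labeled $1$ and $2$, let $L^k_{12}=(L_1^k\otimes1)(1\otimes L_2^k)$. A family of models is \emph{solvable} if for generic parameters there are isomorphisms $\cR^k_{12}:S_1^k\otimes S_2^k\to S_2^k\otimes S_1^k$ satisfying the Yang--Baxter equations
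\begin{gather}
(1\otimes\cR_{12}^{k+1})\,L_{12}^k=L_{21}^k\,(\cR_{12}^k\otimes1),\label{eq:RLL}\\
(\cR^k_{23}\otimes1)(1\otimes\cR^k_{13})(\cR^k_{12}\otimes1)=(1\otimes\cR^k_{12})(\cR^k_{13}\otimes1)(1\otimes\cR^k_{23}).\label{eq:RRR}
\end{gather}
In suitable bases all our data have period $h$ in $k$. So for a block of $h$ columns, \eqref{eq:RLL} has the same $R$-matrix on both sides.

We now define Delta ice. Let $V$ be a vector representation and let $x\in K^\times$. Put $V_x=W/(1-xz)W$, and write $\bar u$ for the class of $u$. Each $a\in V_x$ has a unique lift to $W^{[k,k+h)}$. Let $a_k\in W_k$ be the component of degree $k$ of this lift.

Outside type $A^{(1)}$, the residue of rank one in (V2) is a module map $V_x\otimes V_{\kappa x}\to V_{\kappa x}\otimes V_x$. It factors through an invariant pairing $\langle\ ,\ \rangle:V_x\otimes V_{\kappa x}\to K$, which is nondegenerate because these modules are irreducible. For a letter $u$, define $u^*\in V_x$ by $\langle u^*,u\rangle=1$ and $\langle u^*,u'\rangle=0$ for all letters $u'\notin z^\Z u$. Every horizontal edge carries the space
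\[
S=K\varnothing\oplus V_x\oplus K\omega,
\]
whose summands have particle numbers $0$, $1$ and $2$. In type $A^{(1)}$ we omit $\omega$ and all terms that involve it.

Define $\iota:S\to C^k\otimes S$ by
\begin{equation}\label{eq:iota}
\begin{gathered}
\iota(\varnothing)=1\otimes\varnothing,\qquad\iota(a)=1\otimes a+a_k\otimes\varnothing,\\
\iota(\omega)=1\otimes\omega+\sum_{\deg u=k}\Big(u\otimes u^*+\frac{u\,u_k^*+\chi_u\,u_k^*\,u}{1-\chi_u^2}\otimes\varnothing\Big),
\end{gathered}
\end{equation}
where the sum is over letters and $\chi_u=\chi(u^*,u)$. For a letter $u$ of degree $k$, define a left $C^k$-linear operator $*\,u$ on $C^k\otimes S$ by
\begin{equation}\label{eq:star}
\begin{aligned}
(1\otimes\varnothing)*u&=u\otimes\varnothing+(1-v)\,1\otimes\bar u,\\
(1\otimes a)*u&=-\chi(a,u)\,u\otimes a+(1-v)\langle a,u\rangle\,1\otimes\omega,\\
(1\otimes\omega)*u&=v\,u\otimes\omega,
\end{aligned}
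\end{equation}
where $a$ is a weight vector. The weights of \emph{Delta ice} are given on normal words by
\begin{equation}\label{eq:weights}
L^k(s\otimes u_1\cdots u_m)=\iota(s)*u_1*\cdots*u_m.
\end{equation}
The row parameter enters through the relation $\bar u=x\,\overline{zu}$ and through the pairing. \emph{Gamma ice} is the mirror image, in which particles travel to the left. It is defined by the same rules after reversing all products and tensor products, negating degrees, and replacing $z$ by $z^{-1}$. These are the models of Theorem~\ref{thm:A}.

\begin{table}[ht]
\[
\begin{array}{|c|c|c|}\hline
\text{left spin}&\text{top spin }1&\text{top spin }u\\\hline
\varnothing&1\otimes\varnothing&u\otimes\varnothing+(1-v)\,1\otimes\bar u\\
\bar u&1\otimes\bar u+u\otimes\varnothing&-v\,u\otimes\bar u\\
a&1\otimes a&-\sqrt v\,u\otimes a\\\hline
u^*&1\otimes u^*&-v\,u\otimes u^*+(1-v)\,1\otimes\omega\\
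\omega&1\otimes\omega+u\otimes u^*&u\otimes\omega\\\hline
\end{array}
\]
\caption{The map $L^k$ when $C^k=K[u]/(u^2)$. Here $a\in V_x$ has any weight not covered by another row. In type $A^{(1)}$ only the first three rows occur.}\label{tab:weights}
\end{table}

Table~\ref{tab:weights} displays \eqref{eq:weights} for a column with one letter of nonzero weight. For a column with $C^k=K[u]$, scale the pairing so that $u^*=\bar u$, and put $\tau=-\sqrt v$. If the top spin is $u^m$, the weights are
\[
\begin{pmatrix}
1&(1+\tau)(1-\tau^m)&(1+\tau)(1-\tau^m)(1-\tau^{m-1})\\
1&1+\tau-\tau^{m+1}&(1+\tau)(1-\tau^m)\\
(1+\tau)^{-1}&1&1
\end{pmatrix}.
\]
The rows are indexed by the left spins $\varnothing,\bar u,\omega$ and the columns by the same right spins. The bottom spin is fixed by conservation of particles. The class of any other letter crosses such a vertex with weight $\tau^m$.

\begin{remark}
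In type $A^{(1)}$, a path that travels $jn$ columns has weight $(1-v)x^j$, times $-v$ or $-q$ for each occupied column that it crosses. This is Delta ice of~\cite{BBBG}, with $x$ the $n$-th power of the row parameter used there, and with $g(a)=-q$ for $a\not\equiv0$. A Drinfeld twist multiplies the product of $\Lambda$ by a bicharacter and does not change $\Gamma_f$. It turns $-q$ into an arbitrary admissible $g(a)$. So Theorem~\ref{thm:A} contains the theorem of~\cite{BBBG}.
\end{remark}

\section{Proof of the Main Theorem}\label{sec:proof}

We first construct the models of Theorem~\ref{thm:B}, and then find Delta ice inside them. Gamma ice is treated at the end, and solvability in Section~\ref{sec:ybe}. Throughout,
\[
Q=1-xz,\qquad P=1-yz,\qquad f=P/Q.
\]

\subsection{The transfer matrix}

\begin{proposition}\label{prop:transfer}
Let $S^k\subset\hL^{\geq k}$ be subspaces that contain $\varnothing=1$, are graded by length, and are finite-dimensional in each length. Suppose that
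\begin{equation}\label{eq:closure}
S^k\,\Gamma_f(C^k)\subset C^kS^{k+1}\qquad(k\in\Z).
\end{equation}
Then the model with $L^k(s\otimes c)=s\,\Gamma_f(c)\in C^kS^{k+1}\cong C^k\otimes S^{k+1}$ has row transfer matrix $\Gamma_f$.
\end{proposition}

\begin{proof}
The isomorphism comes from Proposition~\ref{prop:factor}. Choose $a,b$ so that both boundary vectors lie in $\Lambda^{[a,b)}$, and let $\xi=c_a\cdots c_{b-1}$. Apply \eqref{eq:closure} from left to right to $1\cdot\Gamma_f(c_a)\cdots\Gamma_f(c_{b-1})$. The result is a combination of products $c'_a\cdots c'_{b-1}s$ with $s\in S^b$. The coefficient of each is the partition function of the finite row with left spin $\varnothing$ and right spin $s$. Since $S^b\subset\hL^{\geq b}$, only $s=\varnothing$ contributes to the coefficient of $\eta$. By conservation of particles, all horizontal edges outside this finite row are empty in every state of the infinite row.
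\end{proof}

\begin{lemma}\label{lem:divide}
For $-\infty\leq a<b$, the map $F\otimes G\mapsto\Gamma_Q(F)\,G$ is a bijection from $\Lambda^{[a,b)}\otimes\Lambda^{[b,b+h)}$ to $\Lambda^{[a,b+h)}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:factor} the map has this target, and it differs from a degree-preserving bijection by terms of higher degree. For finite $a$ both spaces are finite-dimensional in each length, so it is bijective. For $a=-\infty$, take the union.
\end{proof}

Put $E^k=\Gamma_{1/Q}\Lambda^{[k,k+h)}$. By Proposition~\ref{prop:factor} and Lemma~\ref{lem:divide},
\[
\Gamma_Q\big(E^k\,\Gamma_f(C^k)\big)=\Lambda^{[k,k+h)}\,\Gamma_P(C^k)\subset\Lambda^{[k,k+1+h)}=\Gamma_Q\big(C^kE^{k+1}\big).
\]
So the $E^k$ satisfy \eqref{eq:closure}. This gives the model for $e^{H_+(x,y)}$ in Theorem~\ref{thm:B}. Its weights are polynomials in $x$ and $y$, and it is periodic under $\Gamma_z$.

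\subsection{Delta ice}
Now let $V$ be a vector representation and $x\neq0$. For $F\in\Lambda_2$, let $F^\circ$ be the result of setting $z_2=1/x$. It is an element of $W\otimes V_x$ divided by $\psi(xz_1)$. By its \emph{poles} we mean those with $z_1\in K^\times$.

Call such an expression \emph{$k$-reduced} if it has order $\geq k$ at $\zeta_1=0$, has degree $<k+h$ at $\zeta_1=\infty$, and vanishes at $z_1=1/x$. A $k$-reduced expression is determined by its polar parts, because no nonzero element of $W^{[k,k+h)}$ is divisible by $Q$. If $X\in\Lambda_2^{[k,k+h)}$ then $X^\circ$ is $k$-reduced. Here the vanishing follows from $R(1)=1$.

\begin{lemma}\label{lem:poles}
Let $F\in\Lambda_2^{<k+h}$. Then $\pi_k\Gamma_{1/Q}F=\Gamma_{1/Q}X$, where $X$ is the unique element of $\Lambda_2^{[k,k+h)}$ such that $X^\circ$ and $F^\circ$ have the same polar parts.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:divide}, $F$ is the sum of some $X\in\Lambda_2^{[k,k+h)}$ and of terms $(Qu)u'$ with $u\in W^{<k}$. These terms are killed by $\pi_k\Gamma_{1/Q}$. They contribute no poles, since
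\begin{equation}\label{eq:circ}
\big((Qu)u'\big)^\circ=\big(Q(z_1)\,u\otimes u'-Q(z_2)R(u\otimes u')\big)^\circ=Qu\otimes\bar u'.
\end{equation}
For uniqueness, suppose that $X^\circ$ has no poles. Being $k$-reduced, it is zero, so $Q(z_2)$ divides the numerator of $X$. As $X=-RX$, so does $Q(z_1)$. A nonzero multiple of $Q(z_1)Q(z_2)$ has homogeneous components whose degrees differ by at least $2h$. The degrees in $X$ lie in $[2k,2k+2h)$, so $X=0$.
\end{proof}

For the rest of this subsection let $y=vx$. For $a\in V_x$, let $\phi_k(a)\in E^k$ be $Q^{-1}$ times the lift of $a$ to $W^{[k,k+h)}$. The zero of $P$ now cancels one pole of $R$, and this is the reason that the model becomes finite.

\begin{proposition}\label{prop:pair}
Outside type $A^{(1)}$ there is a unique $\Omega_k\in\Lambda_2^{[k,k+h)}$ with
\begin{equation}\label{eq:Omega}
\Omega_k^\circ=\frac{1-xz_1}{1-\kappa xz_1}\sum_{k\leq\deg u<k+h}u\otimes u^*.
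\end{equation}
Put $\omega_k=\Gamma_{1/Q}\Omega_k$. For $u,u'\in W^{<k}$ we have
\begin{equation}\label{eq:pi}
\pi_k(fu')=(1-v)\,\phi_k(\bar u'),\qquad\pi_k\Gamma_f(u'u)=(1-v)^2\langle\bar u',u\rangle\,\omega_k.
\end{equation}
In type $A^{(1)}$ the same holds with the last expression replaced by $0$.
\end{proposition}

\begin{proof}
The first identity is division of $Pu'$ by $Q$ with remainder, since $P(1/x)=1-v$. For the second we apply Lemma~\ref{lem:poles} to $F=\Gamma_P(u'u)$. The polar parts of $F^\circ$ are those of
\begin{equation}\label{eq:polar}
-P(1/x)\,P(z_1)\,\big(R(u'\otimes u)\big)^\circ.
\end{equation}
The factor $P(z_1)=1-vxz_1$ removes the pole at $z_2=vz_1$. In type $A^{(1)}$ no pole is left. Otherwise only the one at $z_1=1/\kappa x$ remains. At that point
\[
(1-\kappa z_1/z_2)\,R(u'\otimes u)=c_0\langle\bar u',u\rangle\,\Theta
\]
for a constant $c_0$, where $\Theta\in V_{\kappa x}\otimes V_x$ is the class of the sum in \eqref{eq:Omega}. Indeed, the image of the residue is spanned by an invariant vector, and by Schur's lemma this is a multiple of the canonical element $\Theta$ of the pairing.

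To find $c_0$, take letters $u,u'$ of weights $\lambda,-\lambda$. The coefficient of $u\otimes u'$ in $R(u'\otimes u)$ is a rational function of $t=z_1/z_2$ with denominator $\psi$. By (R2) its values at $0,1,\infty$ are $v,0,v^{-1}$. So it equals
\[
\frac{(1-t)(v-\kappa t)}{(1-vt)(1-\kappa t)},\qquad\text{and hence}\qquad c_0=\frac{(v-1)(1-\kappa^{-1})}{1-v\kappa^{-1}}.
\]
Therefore $1-\kappa xz_1$ times \eqref{eq:polar} takes the value $(1-v)^2(1-\kappa^{-1})\langle\bar u',u\rangle\Theta$ at the pole. The right side of \eqref{eq:Omega} is $k$-reduced, and the corresponding value for it is $(1-\kappa^{-1})\Theta$. Since the pairing is nonzero, Lemma~\ref{lem:poles} gives both the existence of $\Omega_k$ and \eqref{eq:pi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} (Delta ice)]
Let $S^k=K\oplus\phi_k(V_x)\oplus K\omega_k\subset E^k$, identified with $S$. We show that $*\,u$ is right multiplication by $fu$ on $C^kS^{k+1}$, and that $\iota$ describes an inclusion $S^k\subset C^kS^{k+1}$. As $C^k$ is generated by letters, \eqref{eq:closure} then holds with the weights \eqref{eq:weights}, and Proposition~\ref{prop:transfer} applies.

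\emph{The rules \eqref{eq:star}.} Let $\deg u=k$, and abbreviate $\phi_{k+1},\omega_{k+1},\pi_{k+1}$ to $\phi,\omega,\pi$. The first rule says that $fu=u+(1-v)xzu/Q$, which is clear. By Lemma~\ref{lem:commute}, and because $\omega$ has weight zero, the elements
\[
\phi(a)\,fu+\chi(a,u)\,u\,\phi(a),\qquad\omega\,fu-v\,u\,\omega
\]
lie in $\hL^{\geq k+1}$. So they equal their projections $\pi(\phi(a)fu)$ and $\pi(\omega fu)$. From \eqref{eq:pi} we get
\begin{equation}\label{eq:fuse}
\pi\big(\phi(a)\,fu'\big)=(1-v)\langle a,u'\rangle\,\omega\qquad(u'\in W^{<k+1}),
\end{equation}
which proves the second rule.

For the third we need $\pi(\omega fu)=0$. Take a letter $u'$ of degree $k-1$. Since $h\geq2$, there is an $a$ with $\langle a,u'\rangle=1$ and $\langle a,u\rangle=0$. By \eqref{eq:fuse},
\[
\pi\big(\phi(a)\,\Gamma_f(u'u)\big)=(1-v)\,\pi(\omega fu),\qquad\pi\big(\phi(a)\,\Gamma_f(uu')\big)=0.
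\]
By Lemma~\ref{lem:commute}, $u'u$ is a multiple of $uu'$. So $\pi(\omega fu)=0$.

\emph{The rules \eqref{eq:iota}.} The lifts of $a$ to $W^{[k,k+h)}$ and to $W^{[k+1,k+1+h)}$ differ by $Qa_k$. This gives $\phi_k(a)=a_k+\phi_{k+1}(a)$.

Next, $(zu)^*=\kappa x\,u^*$, so \eqref{eq:Omega} gives $(\Omega_k-\Omega_{k+1})^\circ=\sum_{\deg u=k}Qu\otimes u^*$. Decompose $\Omega_k-\Omega_{k+1}$ by Lemma~\ref{lem:divide} with $[a,b)=[k,k+1)$. Its component in $\Lambda_2^{[k+1,k+1+h)}$ vanishes by Lemma~\ref{lem:poles}. The mixed component is determined by \eqref{eq:circ}. Hence
\[
\Omega_k=\Omega_{k+1}+\sum_{\deg u=k}(Qu)\,\big(Q\phi_{k+1}(u^*)\big)+\Gamma_Q(c)
\]
for some $c\in C^k$ of length two. By (V1), $c$ is the image of a tensor $Y\in W_k\otimes W_k$ of weight zero.

To find $Y$, compare the normal words whose letters have degrees $(k,k+h)$. None occur in $\Omega_k$ or $\Omega_{k+1}$. The sum contributes $x\sum u\,(zu_k^*)$. The contribution of $\Gamma_Q(c)$ comes from $-xJ_1c$ and is computed by Lemma~\ref{lem:commute}. We obtain
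\[
Y-\chi\,Y^{\mathrm{flip}}=\sum_{\deg u=k}u\otimes u_k^*,
\]
where $\chi$ is the common value of the $\chi_u$ in this column. Solving for $Y$ gives the last term of \eqref{eq:iota}.
\end{proof}

\subsection{Gamma ice}
Reverse all products and tensor products, negate degrees, and replace $z$ by $z^{-1}$. The ratio $\zeta_1/\zeta_2$ is unchanged, and $R(t)$ is conjugated by the flip. The result commutes with the opposite coproduct. It satisfies (R1), (R2) and (W), and for a vector representation also (V1) and (V2), with the same constants. So the proof above gives $e^{H_-(x,vx)}=T_\Gamma(x)$.

For general $V$, Proposition~\ref{prop:transfer} and Lemma~\ref{lem:divide} use only Proposition~\ref{prop:factor}. Their mirror images hold for the same columns $C^k$, with the space $\Gamma_{1/(1-x/z)}\Lambda^{[k-h,k)}$ on edge $k$. This gives the model for $e^{H_-(x,y)}$ in Theorem~\ref{thm:B}. The arguments of the next section are mirrored in the same way.

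\section{The Yang--Baxter Equation}\label{sec:ybe}

We now complete the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. A subscript $i$ refers to a row with parameters $x_i,y_i$, and $\Gamma_i=\Gamma_{f_i}$.

\begin{proposition}\label{prop:ybe}
The models with horizontal spaces $E^k$ are solvable, and remain so under the specialization $y_i=vx_i$.
\end{proposition}

\begin{proof}
Let $E^k_{12}=E^k_{21}=\Gamma_{1/Q_1Q_2}\Lambda^{[k,k+2h)}$, and define
\[
\mu_{12}:E_1^k\otimes E_2^k\longrightarrow E_{12}^k,\qquad s_1\otimes s_2\longmapsto s_1\,\Gamma_1(s_2).
\]
After clearing denominators, this is the map $F\otimes G\mapsto\Gamma_{Q_2}(F)\,\Gamma_{P_1}(G)$ from $(\Lambda^{[k,k+h)})^{\otimes2}$ to $\Lambda^{[k,k+2h)}$. Rescale $P_1$ to $z-y_1^{-1}$. At $x_2=y_1^{-1}=0$ the map is bijective by Proposition~\ref{prop:factor}. So in each length its determinant is a nonzero polynomial in $x_2$ and $y_1^{-1}$ alone, and it stays nonzero when $y_1=vx_1$. Put $\cR_{12}^k=\mu_{21}^{-1}\mu_{12}$.

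For $c\in C^k$ we have
\[
\mu_{12}(s_1\otimes s_2)\,\Gamma_1\Gamma_2(c)=s_1\,\Gamma_1\big(s_2\,\Gamma_2(c)\big).
\]
Expand the right side, first with $L_2^k$ and then with $L_1^k$. This shows that $\mu_{12}$ identifies $L_{12}^k$ with the map
\[
E_{12}^k\otimes C^k\longrightarrow C^kE_{12}^{k+1}\cong C^k\otimes E_{12}^{k+1},\qquad X\otimes c\longmapsto X\,\Gamma_1\Gamma_2(c).
\]
This map is symmetric in $1$ and $2$, which proves \eqref{eq:RLL}.

For three rows put $\mu_{123}(s_1\otimes s_2\otimes s_3)=s_1\,\Gamma_1(s_2)\,\Gamma_1\Gamma_2(s_3)$. The specialization $Q_i=1$, $P_i=z$ shows in the same way that it is generically bijective onto $\Gamma_{1/Q_1Q_2Q_3}\Lambda^{[k,k+3h)}$. Both sides of \eqref{eq:RRR} equal $\mu_{321}^{-1}\mu_{123}$. Being an identity of rational functions, \eqref{eq:RRR} holds wherever its factors are defined.
\end{proof}

\begin{proposition}
Delta ice is solvable.
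\end{proposition}

\begin{proof}
Fix $k$ and drop it from the notation. We must show that $\cR_{12}$ carries $S_1\otimes S_2$ onto $S_2\otimes S_1$, that is, $S_1\Gamma_1(S_2)=S_2\Gamma_2(S_1)$.

Let $A=\Lambda^{<k}$. Iterating \eqref{eq:closure} gives $\Gamma_i(A)\subset AS_i$. Then \eqref{eq:pi}, used first in length one and then in length two, gives $S_i\subset A\,\Gamma_i(A)$. So $AS_i=A\,\Gamma_i(A)$.

Let $B=A\,\Gamma_1\Gamma_2(A)$. We claim that $S_1\subset B$ for generic $x_1,x_2$. With $g=P_2/z$ we have $\Gamma_g(A)\subset A$ and
\[
\Gamma_1\Gamma_g(A)=\Gamma_1\Gamma_2\Gamma_{Q_2/z}(A)\subset B.
\]
Replacing $u,u'$ by $gu,gu'$ in \eqref{eq:pi} multiplies the two right sides by $g(1/x_1)$ and $g(1/x_1)g(1/\kappa x_1)$. These scalars are generically nonzero, so the argument just given proves the claim. It follows that
\[
AS_1\Gamma_1(S_2)=A\,\Gamma_1(AS_2)=A\,\Gamma_1(A)\,\Gamma_1\Gamma_2(A)=AS_1\,\Gamma_1\Gamma_2(A)=B.
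\]
Hence $S_1\Gamma_1(S_2)=\pi_k(B)$, which is symmetric in $1$ and $2$.
\end{proof}

\section{The Number of Spins}\label{sec:sharp}

In this section we prove Theorem~\ref{thm:C}. Write $T=\Gamma_f$, where now $f=1+\sum_{i\geq1}f_iz^i\neq1$ is any power series.

Suppose that edge $k$ of a model for $T$ has $m$ spins. Cutting the row there writes each partition function as a sum of $m$ products of a left and a right factor. Take the top boundary empty to the right of the cut, and the bottom boundary empty to its left. We find that
\begin{equation}\label{eq:rank}
m\geq\dim\pi_k\Gamma_f(\Lambda^{<k}).
\end{equation}
This is the only property of the model that we use. The space on the right is graded by length, and length zero contributes $1$.

\subsection{Vector representations}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Length one contributes $n$ times the rank of the Hankel matrix $(f_{i+j-1})_{i,j\geq1}$. If this rank is at least $2$, then $m\geq2n+1>n+2$. Otherwise the $f_i$ form a geometric sequence, so $f=(1-yz)/(1-xz)$ with $x\neq y$. Lengths zero and one then contribute $n+1$. If $y=vx$, then \eqref{eq:pi} gives the number in Theorem~\ref{thm:A}. It remains to show that if $y\neq vx$, then length two contributes at least $1$ in type $A^{(1)}$, and at least $2$ in the other types.

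If $x=0$, then $\pi_k\Gamma_f$ is injective on $\Lambda_2^{[k-h,k)}$, because its component of highest degree there is $y^2\Gamma_z$. This space has dimension at least $\binom n2$, which suffices. If $x\neq0$, then by Lemma~\ref{lem:poles} the contribution is the dimension of the space of polar parts of \eqref{eq:polar}. The pole at $z_2=vz_1$ is not cancelled, so this dimension is at least the rank of the residue there. We conclude by (V2).
\end{proof}

\subsection{The other perfect crystals}
The obstruction in the remaining cases is that the degrees of the ground state letters tend to $-\infty$. We deduce this from a numerical inequality.

\begin{lemma}\label{lem:classify}
If $V$ has a perfect crystal of level $\ell$ and $(\lambda,\lambda)\leq\ell$, then $V$ is a vector representation.
\end{lemma}

\begin{proof}
Number the nodes as in~\cite{Kac}, so that $a_0^\vee=1$, and put $\theta=\delta-a_0\alpha_0$. Let $\mathbf e_i$ be the unit vectors. The element $b_\lambda$ of weight $\lambda$ has $\varepsilon(b_\lambda)=(\theta,\lambda)\mathbf e_0$. Hence
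\begin{equation}\label{eq:small}
(\lambda,\lambda)\leq\ell\leq(\theta,\lambda).
\end{equation}
We use the following observation. Suppose that there are at least three nodes and that $\alpha_i$ is an extremal weight. Then the middle element of the $i$-string from $\alpha_i$ to $-\alpha_i$ has $\varepsilon=\mathbf e_i$. This is checked in each subdiagram of rank two containing $i$, where the string lies in the irreducible crystal with extremal weight $\alpha_i$.

Suppose first that $\g\neq A^{(2)}_{2r}$, so that $(\theta,\theta)=2$. By \eqref{eq:small} and the Cauchy--Schwarz inequality, either $\lambda=\theta$ and $\ell=2$, or $(\theta,\lambda)=\ell=1$. In the first case there is no element of level $1$, so the observation with $i=0$ forces $\g=A_1^{(1)}$. Then $\dim V=3$, because a further element would have $\varepsilon_1=0$ and $\varepsilon_0\leq1$.

In the second case $\lambda$ is a fundamental weight $\varpi_i$ with $a_i^\vee=1$ and $(\lambda,\lambda)\leq1$. So $V$ is a fundamental module, up to a shift of the spectral parameter. The tables of root systems leave the vector representations and two more kinds of module.
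\begin{itemize}
\item In types $C_r^{(1)}$ with $r\geq3$, $F_4^{(1)}$ and $G_2^{(1)}$, the weight $\lambda$ may be the highest short root. Then $\alpha_i$ is short. The element of weight $-\lambda$ and the element given by the observation both have $\varepsilon=\mathbf e_i$.
\item In types $B_3^{(1)}$ and $B_4^{(1)}$, $V$ may be the spin module. The elements of weights $\frac12(\pm1,-1,\dots,-1)$ both have $\varepsilon=\mathbf e_i$.
\end{itemize}
Neither kind is perfect of level $1$.

Now let $\g=A_{2r}^{(2)}$. The classical weights form the standard lattice $\bigoplus\Z\epsilon_i$, and $\theta=2\epsilon_1$. By \eqref{eq:small}, either $\lambda=\epsilon_1$, which gives the vector representation, or $(\lambda,\ell)$ is one of the pairs $(\epsilon_1+\epsilon_2,2)$ and $(2\epsilon_1,4)$. In these two cases the weight of $\tilde e_0b_\lambda$ has odd coordinate sum. The highest element $b$ of its $C_r$-component must then have weight $\epsilon_1$, so $\varepsilon(b)=(2+\varphi_0(b))\mathbf e_0$. If $\lambda=\epsilon_1+\epsilon_2$, then $\varphi_0(b)=0$, and $\varepsilon(b)=\varepsilon(b_\lambda)$. If $\lambda=2\epsilon_1$, then $\varphi_0(b)\leq1$, and $b$ has level less than $4$. Both contradict perfectness.
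\end{proof}

\begin{lemma}\label{lem:drift}
If $(\lambda,\lambda)>\ell$, then $\deg u_i^\circ=-ci+O(1)$ for some $c>0$.
\end{lemma}

\begin{proof}
By periodicity, the affine weight of $u_i^\circ$ is $i\gamma\delta+O(1)$ for some $\gamma$. We must show that $\gamma<0$. Let $u$ be a letter of classical weight $\lambda$. Choose $j$ with $H(z^{j+N-1}u,u_N^\circ)=1$, so that $j=(\gamma-1)N+O(1)$. Then
\[
(z^ju)(z^{j+1}u)\cdots(z^{j+N-1}u)\,|N\rangle
\]
is a basis vector of $\F_0$. Its affine weight $\mu$ has level $\ell$, classical part $N\lambda+O(1)$, and coefficient of $\delta$ equal to $\frac12(\gamma-1)N^2+O(N)$. Thus
\[
(\mu,\mu)=\big((\lambda,\lambda)+\ell(\gamma-1)\big)N^2+O(N).
\]
By \cite[\S4]{KMPY}, $\F_0$ is an integrable highest weight module tensored with a bosonic Fock space, whose weights lie in $\Z_{\leq0}\delta$. So $(\mu,\mu)$ is bounded above, by \cite[Proposition~11.4]{Kac}. Hence $\gamma\leq1-(\lambda,\lambda)/\ell<0$.
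\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Shift the grading so that $k=0$, and let $j\geq1$ be least with $f_j\neq0$. For homogeneous $F$, the component of $\pi_0\Gamma_fF$ of degree $\deg F+jh$ is $f_j\,\pi_0J_jF$. By \eqref{eq:rank}, it is enough to show that $\pi_0J_j(\Lambda_N^{<0})\neq0$ for all large $N$.

Start from $u_1^\circ\cdots u_N^\circ$. Multiply all letters by a common power of $z$, and a final segment by $z$ once more. The word stays normal, and in this way we can reach a word $w$ with $0\leq\deg w<h$. By Lemmas~\ref{lem:classify} and~\ref{lem:drift}, its $i$-th letter has degree $c(\frac{N+1}2-i)+O(1)$, uniformly in $N$, and the errors sum to $\deg w$. So for $0<i<N$, the suffix after the $i$-th letter has degree
\[
-\tfrac c2\,i(N-i)+O\big(\min(i,N-i)\big).
\]
For large $N$, therefore, every proper nonempty suffix of $w$ has negative degree. Consequently every prefix has degree $\geq0$.

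Let $w'$ be the normal word obtained from $w$ by multiplying its first letter by $z^{-j}$. By Lemma~\ref{lem:anti}, the coefficient of $w$ in $J_jw'$ is $1$ modulo $q_s$. Indeed, the first term of $J_jw'$ is $w$, and the others retain an exponent smaller than all those of $w$.

By Proposition~\ref{prop:factor}, write $w'=F+F'$, where $F\in\Lambda_N^{<0}$ and $F'$ is a sum of products whose second factor lies in $\Lambda^{\geq0}$ and has positive length. Since $\deg w'<0$, the first factors have positive length too. Thus $F'$, and with it $J_jF'$, is a combination of words having a proper nonempty suffix of degree $\geq0$. By (W), $w$ does not appear when these are straightened. So $w$ appears in $J_jF$.

On the other hand, the elements of $\ker\pi_0$ are combinations of words having a prefix of negative degree. By (W), $w$ does not appear in these either. Hence $\pi_0J_jF\neq0$.
\end{proof}

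\begin{thebibliography}{99}

\bibitem{ABW} A.~Aggarwal, A.~Borodin and M.~Wheeler. Colored fermionic vertex models and symmetric functions. arXiv:2101.01605.

\bibitem{AK} T.~Akasaka and M.~Kashiwara. Finite-dimensional representations of quantum affine algebras. \emph{Publ. Res. Inst. Math. Sci.} 33 (1997), 839--867.

\bibitem{BBBG} B.~Brubaker, V.~Buciumas, D.~Bump and H.~P.~A.~Gustafsson. Vertex operators, solvable lattice models and metaplectic Whittaker functions. \emph{Comm. Math. Phys.} 380 (2020), 535--579. arXiv:1806.07776.

\bibitem{BBBG2} B.~Brubaker, V.~Buciumas, D.~Bump and H.~P.~A.~Gustafsson. Iwahori-metaplectic duality. arXiv:2112.14670.

\bibitem{BS} B.~Brubaker and A.~Schultz. On Hamiltonians for six-vertex models. arXiv:1606.00020.

\bibitem{BHS} D.~Bump, A.~Hardt and T.~Scrimshaw. Factorial Fock free fermions. arXiv:2410.06582.

\bibitem{CGKM} S.~Corteel, A.~Gitlin, D.~Keating and J.~Meza. A vertex model for LLT polynomials. \emph{Int. Math. Res. Not.} (2022).

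\bibitem{CFYZZ} M.~J.~Curran, C.~Frechette, C.~Yost-Wolff, S.~W.~Zhang and V.~Zhang. A lattice model for super LLT polynomials. arXiv:2110.07597.

\bibitem{GK} A.~Gitlin and D.~Keating. A vertex model for supersymmetric LLT polynomials. arXiv preprint, 2021.

\bibitem{Hardt} A.~Hardt. Lattice models, Hamiltonian operators, and symmetric functions. arXiv:2109.14597.

\bibitem{Jimbo} M.~Jimbo. Quantum $R$ matrix for the generalized Toda system. \emph{Comm. Math. Phys.} 102 (1986), 537--547.

\bibitem{Kac} V.~G.~Kac. \emph{Infinite Dimensional Lie Algebras}, third edition. Cambridge University Press, 1990.

\bibitem{Kas} M.~Kashiwara. On level-zero representations of quantized affine algebras. \emph{Duke Math. J.} 112 (2002), 117--175. arXiv:math/0010293.

\bibitem{KMPY} M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and C.~M.~Yung. Perfect crystals and $q$-deformed Fock spaces. \emph{Selecta Math. (N.S.)} 2 (1996), 415--499. arXiv:q-alg/9603025.

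\bibitem{KMS} M.~Kashiwara, T.~Miwa and E.~Stern. Decomposition of $q$-deformed Fock spaces. \emph{Selecta Math. (N.S.)} 1 (1995), 787--805.

\bibitem{Neg1} A.~Negu\c{t}. Quantum toroidal and shuffle algebras. arXiv:1302.6202.

\bibitem{Neg2} A.~Negu\c{t}. Shuffle algebras for quivers and $R$-matrices. arXiv:2109.14517.

\bibitem{Oh} S.-j.~Oh. The denominators of normalized $R$-matrices of types $A^{(2)}_{2n-1}$, $A^{(2)}_{2n}$, $B_n^{(1)}$ and $D^{(2)}_{n+1}$. arXiv:1404.6715.

\end{thebibliography}

\end{document}
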